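# One Twist for Two Thresholds: A Short Proof of the Sharp Straightness Conditions for Two-Step Rectified Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pham, Roy, Rinaldo and Sarkar recently found the exact range in which two-step rectified flow is guaranteed to be straight. The threshold is $e^{4\pi}$ for the condition number of a strongly log-concave target, and $16\pi$ for the normalized squared diameter of the means of an isotropic Gaussian mixture. Most of their argument goes into showing that these constants cannot be improved, and their log-concave example requires a glued potential and a zero-temperature limit. We give a short, self-contained proof of both thresholds in which one construction supplies both examples. A bounded planar distribution is twisted through half a turn along an axis and then convolved with a Gaussian. A pair of points gives the mixture, and a Gaussian restricted to a disc gives the log-concave target.

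**Keywords:** rectified flow; straight couplings; log-concave distributions; Gaussian mixtures.

## 1 Introduction

Rectified flow (RF), or flow matching, generates samples by carrying Gaussian noise to a target distribution along an ODE [Liu et al., 2023; Lipman et al., 2022]. The procedure can be repeated on its own output. If the second round has straight trajectories, one Euler step samples the target exactly.

**Rectified flows.** Let $X_0\sim\mathcal N(0,I_d)$ and $X_1\sim p_1$ be independent, and put $X_t=(1-t)X_0+tX_1$. The first round, 1-RF, is the flow
$$\dot Z_t(x)=v_t(Z_t(x)),\qquad Z_0(x)=x,\qquad v_t(x)=\mathbb E[X_1-X_0\mid X_t=x].$$
Write $T=Z_1$ for its endpoint map. The second round, 2-RF, applies the same recipe to the coupling $(X_0,T(X_0))$.

Pham et al. [2026] studied two classes of targets:
$$p_1\propto e^{-V},\qquad V\in C^2(\mathbb R^d),\qquad mI_d\preceq\nabla^2V\preceq LI_d,\qquad 0<m\le L, \tag{1.1}$$
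$$p_1=\sum_{j=1}^K\pi_j\,\mathcal N(\mu_j,\sigma^2I_d),\qquad D_{\max}=\max_{i,j}|\mu_i-\mu_j|. \tag{1.2}$$
Their main result is that 2-RF is straight when $L/m<e^{4\pi}$ or $D_{\max}^2<16\pi\sigma^2$, and that both constants are optimal in every dimension $d\ge3$. We reprove this result in full. Theorems 3.1, 3.2, 4.1 and 4.2 below contain their Theorems 3.2, 3.3, 4.1 and 4.2, respectively. The simplifications are as follows.

1. **One construction serves both classes.** Each of our examples is a bounded random vector plus Gaussian noise. Its flow reduces to an ODE with a smooth, bounded field on a compact time interval, which we analyze once (Proposition 4.2).

2. **Truncation and convolution replace gluing.** We cut a twisted Gaussian off at the boundary of a convex cylinder and let the added noise restore smoothness. The Brascamp–Lieb inequality then gives the Hessian bounds. The gluing function, the zero-temperature limit with its $C^1$ estimates on an infinite interval, and the comparison with a Gaussian flow are no longer needed (Appendices D and G of Pham et al.).

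3. **The remaining steps are shorter.** Posterior concentration follows from one tail bound. The criterion for non-straightness follows by comparing a signed and an unsigned change of variables, with no construction of inverse branches.

The sufficiency half is essentially the argument of Pham et al. in condensed form. We include it so that the proof is complete.

**Notation.** We write $|\cdot|$ for the Euclidean norm, $DF$ for the Jacobian of $F$, and $\oplus$ for the block-diagonal sum of matrices. The matrix $R_\phi$ is the planar rotation by $\phi$. Throughout, $G\sim\mathcal N(0,I_d)$ is independent of all other variables.

## 2 Background and Preliminaries

### 2.1 Straight couplings

The chord map is $H_t(x)=(1-t)x+tT(x)$.

**Definition 1.** The coupling $(X_0,T(X_0))$ is *straight* if, for almost every $t\in(0,1)$,
$$\mathbb E[T(X_0)-X_0\mid H_t(X_0)]=T(X_0)-X_0\quad\text{almost surely}.$$

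In this case we say that *2-RF is straight*. By Liu et al. [2023, Theorem D.6], this is the same as asking that the second flow move along lines at constant speed. Since $T(x)-x=(H_t(x)-x)/t$, straightness means that, for almost every $t$, the vector $X_0$ is almost surely a Borel function of $H_t(X_0)$.

### 2.2 The velocity as a posterior mean

Suppose $X_1=W+\sigma G$, where $\sigma\ge0$ and the law $\nu$ of $W$ has all exponential moments. Define the posterior
$$\nu_{r,h}(dw)\propto\exp\big(r\,h\cdot w-r^2|w|^2/2\big)\,\nu(dw), \tag{2.1}$$
with mean $b(r,h)$ and covariance $C(r,h)$. Differentiation under the integral gives $D_hb=rC$. Put
$$\rho_t=\sqrt{(1-t)^2+\sigma^2t^2},\qquad r_t=t/\rho_t.$$
Then $\dot r_t=(1-t)/\rho_t^3$, so $r_t$ increases from $0$ to $1/\sigma$ (to $\infty$ if $\sigma=0$).

**Lemma 2.1.** *For $0\le t<1$,*
$$v_t(x)=\frac{\dot\rho_t}{\rho_t}x+\rho_t\dot r_t\,b(r_t,x/\rho_t),\qquad Dv_t(x)=\frac{\dot\rho_t}{\rho_t}I_d+r_t\dot r_t\,C(r_t,x/\rho_t). \tag{2.2}$$

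This standard computation is recalled in Appendix A.

We use two classical covariance inequalities. Let $Y$ have density proportional to $e^{-U}$ on a convex set $\Omega\subseteq\mathbb R^k$ with nonempty interior, where $U$ is $C^2$ and $\nabla^2U\succeq aI_k$ on $\Omega$ for some $a>0$.

- **Brascamp–Lieb.** We have $\operatorname{Cov}(Y)\preceq a^{-1}I_k$ [Brascamp and Lieb, 1976, Theorem 5.1].
- **Cramér–Rao.** If moreover $\Omega=\mathbb R^k$ and $\nabla^2U\preceq a'I_k$, then $\operatorname{Cov}(Y)\succeq (a')^{-1}I_k$; see Chewi and Pooladian [2023].

**Related work.** Bansal et al. [2026] derived straightness from invertibility of the chord maps and treated mixtures with $D_{\max}^2\le4\sigma^2$. Pierret et al. [2026] showed that the monotonicity of $T$ used in that approach can fail. After rescaling and a change of time, 1-RF is the reverse heat flow of Kim and Milman [2012]. Posterior covariance bounds for that flow, for both log-concave targets and mixtures, appear in Mikulincer and Shenfeld [2023]. Tanana [2017] used non-commuting Hessians to distinguish the heat-flow map from the Brenier map.

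The closest work is Pham et al. [2026], and several of our ingredients are theirs:

- the rotation bound, including the inequality behind its equality case (from the proof of their Proposition 5.1);
- the criterion based on a negative Jacobian determinant;
- the mixture of rotating antipodal pairs with Gaussian weights, followed from a distant point on its axis;
- the solution of the limiting $2\times2$ equation in a rotating frame.

The new observation is that their mixture construction works for a general cross-section, and that a suitable cross-section makes it log-concave with the optimal condition number. Our use of Stokes' theorem in Appendix B follows Lax [1999] and Taylor [2002].

## 3 Bounded rotation implies straightness

### 3.1 The rotation bound

Two chords meet only if the flow reverses the direction of the vector joining their starting points. The spread of the spectrum of $Dv_t$ limits how fast that vector can turn.

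**Proposition 3.1.** *In the setting of Lemma 2.1, suppose that $\alpha,\beta$ are continuous on $[0,1]$ and that*
$$\alpha_tI_d\preceq Dv_t(x)\preceq\beta_tI_d\quad(0\le t<1,\ x\in\mathbb R^d),\qquad \frac12\int_0^1(\beta_t-\alpha_t)\,dt\le\pi.$$
*Then the flow exists uniquely on $[0,1]$ from every starting point, and 2-RF is straight.*

### 3.2 Log-concave targets and Gaussian mixtures

**Theorem 3.1.** *If $p_1$ satisfies (1.1) with $L/m\le e^{4\pi}$, then 2-RF is straight.*

**Theorem 3.2.** *If $p_1$ has the form (1.2) with $D_{\max}^2\le16\pi\sigma^2$, then 2-RF is straight.*

Both statements hold in every dimension and include the boundary case. The proofs are in Appendix A.

## 4 Sharpness of the two thresholds

### 4.1 Detecting non-straightness

**Proposition 4.1.** *Let $T:\mathbb R^d\to\mathbb R^d$ be smooth, with $T-\sigma\,\mathrm{Id}$ bounded for some $\sigma>0$. If $\det DH_t(x_*)<0$ for some $x_*$ and some $t\in(0,1)$, then $(X_0,T(X_0))$ is not straight.*

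The proof is in Appendix B.

### 4.2 The twisted target

A *cross-section* is a bounded random vector $\Xi\in\mathbb R^2$ whose law is unchanged when either coordinate changes sign. For $r\in[0,1]$ and $i=1,2$, set
$$c_i(r)=\frac{\mathbb E\big[\Xi_i^2e^{-r^2|\Xi|^2/2}\big]}{\mathbb E\big[e^{-r^2|\Xi|^2/2}\big]},\qquad \gamma(r)=\frac12\int_0^r s\,\big(c_1(s)-c_2(s)\big)\,ds,\qquad \Gamma=\gamma(1). \tag{4.1}$$
These functions are smooth. The number $\Gamma$ measures the rotation that the anisotropy of $\Xi$ can produce. Assume $\Gamma>\pi$, and define the twist angle
$$\theta(r)=\pi\gamma(r)/\Gamma.$$

Let $\lambda_n$ be the uniform probability measure on either $[0,1]$ or $\{1/n,2/n,\dots,1\}$. Let $S_n$ be independent of $\Xi$, with law proportional to $e^{-ns^2/2}\lambda_n(ds)$. For $\eta>0$ and $d\ge3$, put
$$W_n=\big(R_{\theta(S_n)}\Xi,\ \eta S_n,\ 0\big)\in\mathbb R^2\times\mathbb R\times\mathbb R^{d-3}. \tag{4.2}$$

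**Proposition 4.2.** *Fix $d\ge3$, numbers $\sigma,\eta>0$, and a cross-section with $\Gamma>\pi$. For either choice of $\lambda_n$ and all large $n$, 2-RF with target $X_1=\sigma(W_n+G)$ is not straight.*

The third coordinate acts as a clock. Along one trajectory on the axis, the posterior at time $r$ places $S_n$ near $r$, so the transverse covariance turns through the prescribed angle $\theta(r)$. Appendix C gives the proof.

### 4.3 The two examples

**Theorem 4.1.** *Let $d\ge3$ and $0<m<L$ with $L/m>e^{4\pi}$. There is a potential $V\in C^\infty(\mathbb R^d)$ satisfying (1.1) for which 2-RF is not straight.*

**Theorem 4.2.** *Let $d\ge3$, $\sigma>0$ and $\varepsilon>0$. There is a mixture (1.2), with $K\ge4$ distinct means and positive weights, such that $16\pi<D_{\max}^2/\sigma^2<16\pi+\varepsilon$ and 2-RF is not straight.*

Each theorem follows from Proposition 4.2 by a choice of cross-section; see Appendix D.

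## 5 Conclusion

Both thresholds express the condition $\Gamma=\pi$. A pair of points at distance $D$ has $\Gamma=D^2/16$. For a truncated Gaussian cross-section, $\Gamma$ can be made arbitrarily close to one quarter of the logarithm of the target's condition number. The construction needs two coordinates for the rotation and one for the clock. Like the original, it does not decide whether the constants are optimal in dimension two.

## Appendix A. Proofs for Sections 2 and 3

**Proof of Lemma 2.1.** Write $X_t=tW+N_t$, where $N_t=(1-t)X_0+\sigma tG\sim\mathcal N(0,\rho_t^2I_d)$. The pair $(N_t,\dot N_t)$ is centered Gaussian and independent of $W$, with cross-covariance $\rho_t\dot\rho_tI_d$. Hence $\mathbb E[\dot N_t\mid W,N_t]=(\dot\rho_t/\rho_t)N_t$. Since $X_1-X_0=W+\dot N_t$,
$$v_t(x)=\frac{\dot\rho_t}{\rho_t}x+\Big(1-\frac{t\dot\rho_t}{\rho_t}\Big)\mathbb E[W\mid X_t=x].$$
The factor in parentheses is $\rho_t\dot r_t$. By Bayes' rule, the law of $W$ given $X_t=x$ is $\nu_{r_t,x/\rho_t}$. This gives the first formula, and $D_hb=rC$ gives the second. $\square$

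**Proof of Proposition 3.1.** The fields $v_t$ have a common Lipschitz constant $\Lambda$. Also,
$$|v_t(0)|\le\mathbb E|v_t(X_t)|+\Lambda\,\mathbb E|X_t|\le\mathbb E|X_1-X_0|+\Lambda\,\mathbb E|X_t|$$
is bounded in $t$. So the flow exists uniquely on $[0,1]$, and $T$ is Lipschitz.

Suppose that $H_t(x)=H_t(y)$ with $x\ne y$ and $t\in(0,1)$. The difference $\delta_s=Z_s(y)-Z_s(x)$ satisfies
$$\dot\delta_s=A_s\delta_s,\qquad \delta_1=-\frac{1-t}{t}\,\delta_0,$$
where $A_s$ is the average of $Dv_s$ over the segment from $Z_s(x)$ to $Z_s(y)$. This linear equation shows that $\delta_s$ never vanishes. Put $u_s=\delta_s/|\delta_s|$ and $\tau_s=(\alpha_s+\beta_s)/2$. Then
$$(A_s-\tau_sI_d)u_s=\dot u_s+\Big(\frac{d}{ds}\log|\delta_s|-\tau_s\Big)u_s .$$
The two terms on the right are orthogonal. The symmetric matrix on the left has norm at most $(\beta_s-\alpha_s)/2$. Therefore
$$|\dot u_s|^2+\Big(\frac{d}{ds}\log|\delta_s|-\tau_s\Big)^2\le\Big(\frac{\beta_s-\alpha_s}{2}\Big)^2. \tag{A.1}$$
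The curve $u$ joins antipodal points of the unit sphere, so
$$\pi\le\int_0^1|\dot u_s|\,ds\le\frac12\int_0^1(\beta_s-\alpha_s)\,ds\le\pi. \tag{A.2}$$
Equality holds throughout. Thus the second term in (A.1) vanishes almost everywhere, and $\log\frac{1-t}{t}=\int_0^1\tau_s\,ds$.

This equation determines $t$. Hence $H_t$ is injective for all but at most one $t\in(0,1)$. A continuous injection of $\mathbb R^d$ has a Borel inverse on its image, so the coupling is straight. $\square$

**Remark A.1.** The same argument gives the general criterion of Pham et al. [2026, Theorem 3.1], in which the flow is assumed to exist and $A_s$ is integrable. Taking $\alpha_s,\beta_s$ to be the extreme eigenvalues of $A_s$ for a given pair, (A.2) rules out a collision whenever $\frac12\int_0^1(\beta_s-\alpha_s)\,ds<\pi$. If instead the $A_s$ commute, then $\delta_1=\exp(\int_0^1A_s\,ds)\,\delta_0$ has positive inner product with $\delta_0$, which also rules it out.

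**Proof of Theorem 3.1.** Take $W=X_1$ and $\sigma=0$, so that $\rho_t=1-t$. The potential of $\nu_{r,h}$ has Hessian $\nabla^2V+r^2I_d$. The two covariance inequalities give
$$(L+r^2)^{-1}I_d\preceq C(r,h)\preceq(m+r^2)^{-1}I_d.$$
By (2.2), we may take $\alpha=f_L$ and $\beta=f_m$, where
$$f_a(t)=\frac{\dot\rho_t}{\rho_t}+\frac{r_t\dot r_t}{a+r_t^2}=\frac12\frac{d}{dt}\log\big(a(1-t)^2+t^2\big).$$
These functions are continuous on $[0,1]$, and $\int_0^1f_a=-\frac12\log a$. Hence $\frac12\int_0^1(\beta-\alpha)=\frac14\log(L/m)\le\pi$, and Proposition 3.1 applies. $\square$

**Proof of Theorem 3.2.** Take $\nu=\sum_j\pi_j\delta_{\mu_j}$. A random variable confined to an interval of length $D_{\max}$ has variance at most $D_{\max}^2/4$. Thus $0\preceq C(r,h)\preceq(D_{\max}^2/4)I_d$. By (2.2), we may take $\alpha_t=\dot\rho_t/\rho_t$ and $\beta_t=\alpha_t+r_t\dot r_tD_{\max}^2/4$. Since $r_1=1/\sigma$,
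$$\frac12\int_0^1(\beta_t-\alpha_t)\,dt=\frac{D_{\max}^2}{16\sigma^2}\le\pi,$$
and Proposition 3.1 applies. $\square$

## Appendix B. Proof of Proposition 4.1

Suppose the coupling is straight. The inequality $\det DH_t(x_*)<0$ persists on an interval of times. We may therefore choose $t$ in that interval and a Borel map $g$ with $g(H_t(x))=x$ for Lebesgue-almost every $x$.

The map $F=H_t/(1-t+t\sigma)$ is then injective on a Borel set $E$ with null complement. It also satisfies $|F(x)-x|\le c$ for some constant $c$.

Choose a smooth, compactly supported $\varphi\ge0$ with $\varphi(F(x_*))>0$. The change-of-variables formula for a map injective on $E$ [Rudin, 1987, Theorem 7.26] gives
$$\int\varphi(F)\,|\det DF|=\int_{F(E)}\varphi\le\int\varphi. \tag{B.1}$$

Next we compute the signed integral. Let $\chi:\mathbb R^d\to[0,1]$ be smooth and compactly supported, and equal to $1$ on the $(c+1)$-neighborhood of $\operatorname{supp}\varphi$. Put $\tilde F(x)=x+\chi(x)(F(x)-x)$. On that neighborhood $\tilde F=F$, and off it both $\varphi(F)$ and $\varphi(\tilde F)$ vanish.

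Write $\varphi\,dy_1\wedge\dots\wedge dy_d=d\omega$, where
$$\omega=\Big(\int_{-\infty}^{y_1}\varphi(s,y_2,\dots,y_d)\,ds\Big)\,dy_2\wedge\dots\wedge dy_d.$$
Let $\mathcal B$ be a ball containing $\operatorname{supp}\chi$ in its interior. Since $\tilde F$ is the identity near $\partial\mathcal B$, Stokes' theorem gives
$$\int\varphi(F)\det DF=\int_{\mathcal B}d(\tilde F^*\omega)=\int_{\partial\mathcal B}\omega=\int\varphi. \tag{B.2}$$

Subtracting (B.2) from (B.1) yields $\int\varphi(F)\,(|\det DF|-\det DF)\le0$. The integrand is continuous, nonnegative, and positive at $x_*$. This is a contradiction. $\square$

## Appendix C. Proof of Proposition 4.2

In this proof, $b$ and $C$ are the posterior mean and covariance (2.1) for the law of $W_n$.

*Step 1: Change of time.* Since $W_n$ is bounded, $b$ is smooth and bounded. Hence
$$\partial_rq(r,x)=b(r,q(r,x)),\qquad q(0,x)=x,\qquad 0\le r\le1,$$
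defines a smooth flow with $q(1,x)-x$ bounded. The posterior mean for $\sigma W_n$ is $\sigma b(\sigma r,h)$. So Lemma 2.1 shows that $Z_t(x)=\rho_t\,q(\sigma r_t,x)$, and in particular $T=\sigma q(1,\cdot)$. Thus $T$ is smooth and $T-\sigma\,\mathrm{Id}$ is bounded. By Proposition 4.1, it suffices to find a negative value of $\det DH_t$.

Take $x_n=(n/\eta)e_3$ and $J_n(r)=D_xq(r,x_n)$. Then
$$J_n'(r)=r\,C(r,q(r,x_n))\,J_n(r),\qquad J_n(0)=I_d. \tag{C.1}$$

*Step 2: The posterior on the axis.* Rotations preserve length. At $h=ze_3$, the weight in (2.1), as a function of $(\Xi,S_n)=(\xi,s)$, therefore factors as
$$e^{-r^2|\xi|^2/2}\cdot e^{rz\eta s-r^2\eta^2s^2/2}.$$
So $\Xi$ and $S_n$ remain independent under the posterior. By symmetry, $\Xi$ has posterior mean zero and posterior covariance $\Sigma(r)=\operatorname{diag}(c_1(r),c_2(r))$. Writing $\mathbb E_*$ and $\operatorname{Var}_*$ for posterior moments, we obtain
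$$b(r,ze_3)=\eta\,\mathbb E_*[S_n]\,e_3,\qquad C(r,ze_3)=\mathbb E_*\big[R_{\theta(S_n)}\Sigma(r)R_{\theta(S_n)}^\top\big]\oplus\eta^2\operatorname{Var}_*(S_n)\oplus0. \tag{C.2}$$
The axis is thus invariant, and $q(r,x_n)=(n/\eta+\zeta_n(r))e_3$ with $0\le\zeta_n(r)\le\eta$.

*Step 3: The clock.* Along this trajectory, completing the square shows that the posterior law of $S_n$ is proportional to
$$e^{-n(s-r)^2/2+\psi(s)}\,\lambda_n(ds),\qquad \psi(s)=r\eta s\,\zeta_n(r)-r^2\eta^2s^2/2,\qquad|\psi|\le\eta^2.$$
Both choices of $\lambda_n$ give mass at least $1/n$ to $[r-1/n,r+1/n]$. The normalizing constant is therefore at least $n^{-1}e^{-1-\eta^2}$. For each $\epsilon>0$, the posterior probability of $|S_n-r|>\epsilon$ is then at most
$$n\,e^{1+2\eta^2-n\epsilon^2/2},$$
which tends to zero uniformly in $r\in[0,1]$.

By (C.2) and the uniform continuity of $\theta$,
$$C(r,q(r,x_n))\longrightarrow R_{\theta(r)}\Sigma(r)R_{\theta(r)}^\top\oplus0\quad\text{uniformly on }[0,1].$$
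Gronwall's inequality applied to (C.1) gives $J_n(1)\to M(1)\oplus I_{d-2}$, where
$$M'=r\,R_\theta\Sigma R_\theta^\top M,\qquad M(0)=I_2.$$

*Step 4: The half-turn.* Put $N=R_{-\theta}M$. By (4.1), $r\Sigma=\frac r2(c_1+c_2)I_2+\gamma'\operatorname{diag}(1,-1)$. Since $\theta'=\pi\gamma'/\Gamma$,
$$N'=\left[r\Sigma+\theta'\begin{pmatrix}0&1\\-1&0\end{pmatrix}\right]N=\Big[\frac r2(c_1+c_2)I_2+\frac{\gamma'}{\Gamma}B\Big]N,\qquad B=\begin{pmatrix}\Gamma&\pi\\-\pi&-\Gamma\end{pmatrix}.$$
These coefficient matrices commute, $N(0)=I_2$, and $R_{\theta(1)}=-I_2$. Hence
$$M(1)=-e^{\ell}e^{B},\qquad \ell=\frac12\int_0^1r\,(c_1+c_2)\,dr.$$

Choose $t\in(0,1)$ with $1-t=t\sigma e^{\ell}$. Then
$$DH_t(x_n)=(1-t)I_d+t\sigma J_n(1)\longrightarrow(1-t)\big[(I_2-e^B)\oplus(1+e^{-\ell})I_{d-2}\big].$$
The eigenvalues of $B$ are $\pm\sqrt{\Gamma^2-\pi^2}$. They are real and nonzero because $\Gamma>\pi$, so $\det(I_2-e^B)<0$. Thus $\det DH_t(x_n)<0$ for all large $n$. $\square$

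## Appendix D. Proofs of Theorems 4.1 and 4.2

**Proof of Theorem 4.1.** Put $\kappa=L/m>e^{4\pi}$. Choose $a_1,a_2$ with
$$0<a_2<a_1<\kappa-1,\qquad\frac{1+a_1}{1+a_2}>e^{4\pi}.$$

*Step 1: The cross-section.* Let $\Xi$ have the law $\mathcal N(0,\operatorname{diag}(a_1,a_2))$ conditioned on the disc $|\xi|\le k$. As $k\to\infty$, we have $c_i(r)\to a_i/(1+a_ir^2)$ uniformly on $[0,1]$. Hence
$$\Gamma\longrightarrow\frac14\log\frac{1+a_1}{1+a_2}>\pi.$$
Fix $k$ with $\Gamma>\pi$. This also fixes $\theta$. Take $\eta=1$, and let $\lambda_n$ be uniform on $[0,1]$.

*Step 2: Convexity on a cylinder.* The disc is rotation invariant. So the first three coordinates of $W_n$ have density proportional to $e^{-U}$ on the convex cylinder $\Omega=\{(\xi,s):|\xi|\le k,\ 0\le s\le1\}$, where
$$U(\xi,s)=\tfrac12\,\xi^\top Q(s)\,\xi+\tfrac12ns^2,\qquad Q(s)=R_{\theta(s)}\operatorname{diag}(1/a_1,1/a_2)R_{\theta(s)}^\top.$$
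On the compact set $\Omega$, both $|Q'(s)\xi|$ and $|\xi^\top Q''(s)\xi|/2$ are bounded by a constant $c$ that does not depend on $n$. The Hessian form of $U$ in a direction $(u,w)\in\mathbb R^2\times\mathbb R$ is therefore at least
$$\frac{|u|^2}{a_1}-2c|u||w|+(n-c)w^2.$$
Since $1/a_1>1/(\kappa-1)$, this is at least $(|u|^2+w^2)/(\kappa-1)$ once $n$ is large.

*Step 3: Adding the noise.* For every $y\in\mathbb R^d$, the first three coordinates of the posterior $\nu_{1,y}$ have a density on $\Omega$ whose potential has Hessian
$$\nabla^2U+I_3\succeq\frac{\kappa}{\kappa-1}I_3.$$
The other coordinates vanish. The Brascamp–Lieb inequality gives $0\preceq C(1,y)\preceq(1-1/\kappa)I_d$.

The density of $W_n+G$ is proportional to $e^{-V_0}$, where
$$V_0(y)=\tfrac12|y|^2-\log\mathbb E\,e^{y\cdot W_n-|W_n|^2/2}.$$
This function is smooth, and $\nabla^2V_0(y)=I_d-C(1,y)$ lies between $\kappa^{-1}I_d$ and $I_d$.

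With $\sigma=L^{-1/2}$, the target $\sigma(W_n+G)$ has potential $V(y)=V_0(\sqrt L\,y)$, which satisfies (1.1). By Proposition 4.2, 2-RF is not straight when $n$ is large. $\square$

**Proof of Theorem 4.2.** Let $\Xi=(\pm a,0)$ with equal probabilities, where $4a^2=16\pi+\varepsilon/3$. Then $c_1=a^2$ and $c_2=0$, so $\Gamma=a^2/4>\pi$. Take $\eta^2=\varepsilon/3$, and let $\lambda_n$ be uniform on $\{1/n,\dots,1\}$.

The target $\sigma(W_n+G)$ is a mixture (1.2) with $K=2n$ distinct means and positive weights. The atoms of $W_n$ come in antipodal pairs on a cylinder of radius $a$ and height $\eta$. Therefore
$$16\pi<4a^2\le D_{\max}^2/\sigma^2\le4a^2+\eta^2<16\pi+\varepsilon.$$
By Proposition 4.2, 2-RF is not straight for all large $n$, and we may take $n\ge2$. $\square$
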